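\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{mathtools}
\usepackage{booktabs}
\usepackage[colorlinks, linkcolor={blue}, citecolor={magenta}, urlcolor={blue}]{hyperref}

\allowdisplaybreaks
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{\mathfrak p}
\newcommand{\OF}{{\mathfrak o}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\SSp}{{\rm Sp}}
\newcommand{\Mat}{{\rm M}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}
\title{A short proof of the presentation of the paramodular Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnson-Leung, Parker, and Roberts proved that the local graded paramodular Hecke algebra of prime level has a presentation over $\Z$ with four generators and seven relations. We give a short, elementary proof that needs no multiplication tables. A monomial basis is obtained by restricting functions to a copy of $\GL(2)$. The relations follow by symmetry from one quadratic identity, which we prove by counting the maximal submodules of the two non-cyclic modules of length three.
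\end{abstract}
\maketitle

\section{Introduction}
In this work we give a new proof of the structure theorem for the paramodular Hecke algebra $\HH$. This is the graded ring spanned by the double cosets in $K\backslash\Delta/K$, where $K\subset\GSp(4,F)$ is the paramodular group of prime level over a nonarchimedean local field $F$ with $q$ residue classes, and $\Delta$ is the semigroup \eqref{delta}. The main result of Johnson-Leung, Parker, and Roberts, Theorem~3.10 of \cite{JLPR}, presents $\HH$ by four generators $V,X,Y_1,Y_2$ and seven relations, and provides a $\Z$-basis of monomials. It is Theorem~\ref{maintheorem} below. The proof in \cite{JLPR} first determines the products of $X$ and $Y_1$ with every double coset. This results in two tables with more than twenty cases between them, whose entries are found by matrix calculations with explicit coset representatives. We know of no other proof, and the recent sequel \cite{JLPR2} builds on the same tables.

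Our proof has two steps. First, we show that restriction of functions to a copy of $\GL(2,F)$ is a ring homomorphism from $\HH$ to the classical Hecke ring, which is a polynomial ring in two variables. This homomorphism and its conjugate under the Atkin-Lehner element $V$ identify $\HH/V\HH$ with $\Z[x,y_1,y_2]/(y_1y_2)$, and the basis follows at once. Second, we show that two elements $P$ and $Z$ of degree one satisfy
\begin{equation}
\label{introeq}
P^2=(q+1)PZ.
\end{equation}
This comes down to counting maximal submodules in two finite modules. All seven relations follow from \eqref{introeq} and two evident symmetries. The argument is self-contained: it requires only elementary divisors and the existence of symplectic bases, and it works in any characteristic. It does not reproduce the tables of \cite{JLPR}, which have other uses, such as the rationality results of \cite{JLPR,JLPR2}.

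Several ingredients come from earlier work. The first step is modeled on the induction from $\GL(n)$ to $\GL(n+1)$ in the proof of Theorem~3.20 of \cite{S}. The reductions \eqref{rhoeq} are used to separate double cosets in \cite{JLPR} and in \cite{GK}, where generators for a quotient of $\HH$ are found by a leading term argument. Lattices are applied to paramodular Hecke algebras in \cite{BSP} and \cite{Pa}. The element $P$ is essentially a composite of level changing operators as in \cite{RS}; see also \cite{Sch} for composites of this kind. The two symmetries, the element $Z$, and the formal spanning argument that ends the proof appear in \cite{JLPR}. So does an equivalent form of \eqref{introeq}, which is recorded there, after the presentation has been proved, as an example of zero-divisors. Our contribution is the restriction argument for $\HH$, the direct proof of \eqref{introeq}, and the observation that these two facts suffice.

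\section{Definitions and Notation}

Let $F$ be a nonarchimedean local field with ring of integers $\OF$ and maximal ideal $\p=(\varpi)$, and let $q=\#\OF/\p$. We give the space $F^4$ of column vectors, with standard basis $e_1,\dots,e_4$, the alternating form
$$
\langle m,m'\rangle=m_1m_3'+m_2m_4'-m_3m_1'-m_4m_2'.
$$
Let $G=\GSp(4,F)$ be its group of similitudes, with multiplier $\lambda$, so that $\det g=\lambda(g)^2$. The \emph{degree} $\deg g$ of $g\in G$ is the valuation of $\lambda(g)$. As in \cite{JLPR}, let
\begin{equation}
\label{delta}
\Delta =  G \cap
\begin{bsmallmatrix}
\OF & \OF & \p^{-1} & \OF\\
\p & \OF & \OF & \OF\\
\p & \p & \OF & \p \\
\p & \OF & \OF & \OF
\end{bsmallmatrix},
\qquad
w=
\begin{bsmallmatrix}
&1&&\\
\varpi&&&\\
&&&\varpi\\
&&1&
\end{bsmallmatrix},
\qquad
s_0 =
\begin{bsmallmatrix}
&&-\varpi^{-1}&\\
&1&&\\
\varpi&&&\\
&&&1
\end{bsmallmatrix},
\qquad
s_2=
\begin{bsmallmatrix}
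1&&&\\
&&&1\\
&&1&\\
&-1&&
\end{bsmallmatrix}.
\end{equation}
The \emph{paramodular group} $K$ consists of the elements of $\Delta$ of degree zero. We have $s_0,s_2\in K$, $\lambda(w)=\varpi$, and $w^2=\varpi$.

The dual of a lattice $L\subset F^4$ is $L^\#=\{m:\langle m,L\rangle\subset\OF\}$. Let
$$
L_0=\OF\oplus\OF\oplus\p\oplus\OF,\qquad L_1=\OF\oplus\p\oplus\p\oplus\p=wL_0=\varpi L_0^\#.
$$
Then $L_0\supset L_1\supset\varpi L_0=wL_1$, and
\begin{equation}
\label{dualeq}
gL_1=\varpi^{1+\deg g}(gL_0)^\#\qquad\text{for $g\in G$.}
\end{equation}
Reading \eqref{delta} by columns shows that $\Delta=\{g\in G: gL_0\subset L_0,\ gL_1\subset L_1\}$. Hence $w$ normalizes $\Delta$ and $K$, and by \eqref{dualeq} the group $K$ is the stabilizer of $L_0$ in $G$. An element $g=(g_{ij})$ of $\Delta$ acts on $L_1/\varpi L_0$ and on $L_0/L_1$ by the matrices
\begin{equation}
\label{rhoeq}
\rho_1(g)=\begin{bsmallmatrix} g_{11}&\varpi g_{13}\\ \varpi^{-1}g_{31}&g_{33}\end{bsmallmatrix}\bmod\p,
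\qquad
\rho_2(g)=\begin{bsmallmatrix} g_{22}&g_{24}\\ g_{42}&g_{44}\end{bsmallmatrix}\bmod\p.
\end{equation}
The conditions $\rho_1(g)=0$ and $\rho_2(g)=0$ say that $gL_1\subset wL_1$ and $gL_0\subset wL_0$, respectively. Thus they depend only on $KgK$, they are interchanged by conjugation by $w$, and
\begin{equation}
\label{radicaleq}
\rho_1(g)=\rho_2(g)=0\iff g\in w\Delta.
\end{equation}

Let $\HH(G)$ be the ring of compactly supported functions $f:G\to\Z$ that are left and right invariant under $K$, with the product
\begin{equation}
\label{conveq}
(ff')(g)=\sum_{hK\in G/K}f(h)f'(h^{-1}g).
\end{equation}
We write $T(g)$ for the characteristic function of $KgK$, and we grade $\HH(G)$ by giving $T(g)$ the degree of $g$. The \emph{paramodular Hecke algebra} $\HH=\oplus_{k\geq0}\HH_k$ is the subring of functions supported in $\Delta$. Identifying $T(g)$ with $KgK$ gives the ring of double cosets of \cite{JLPR}. Define
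$$
V=T(w),\quad X=T(\diag(1,1,\varpi,\varpi)),\quad Y_1=T(\diag(1,\varpi,\varpi^2,\varpi)),\quad Y_2=T(\diag(\varpi,1,\varpi,\varpi^2)).
$$
We have $(Vf)(g)=f(w^{-1}g)$ and $(fV)(g)=f(gw^{-1})$. So $V$ is a unit of $\HH(G)$, $V^2$ is central, and $V\HH$ consists of the functions supported in $w\Delta$.

Finally, we need two symmetries of $\HH(G)$. Let $\alpha(f)=VfV^{-1}=V^{-1}fV$. Conjugation by $w$ takes $\diag(a,b,c,d)$ to $\diag(b,a,d,c)$, so that
\begin{equation}
\label{alphaeq}
\alpha(V)=V,\qquad\alpha(X)=X,\qquad\alpha(Y_1)=Y_2,\qquad\alpha(Y_2)=Y_1.
\end{equation}
The anti-automorphism $g\mapsto\lambda(g)g^{-1}$ of $G$ preserves $K$, and so induces an anti-automorphism $\beta$ of $\HH(G)$. It fixes $w$, and on diagonal elements it agrees with conjugation by $s_0s_2\in K$. Hence $\beta$ fixes $V$, $X$, $Y_1$, and $Y_2$.

\section{The structure of \texorpdfstring{$\HH$}{H}}

In this section we find a basis of $\HH$ in Proposition~\ref{basisprop} and prove the quadratic identity in Proposition~\ref{quadraticprop}. We then combine them to obtain the presentation. We begin with two standard facts.

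\begin{lemma}
\label{liftlemma}
Let $\mathcal A=\oplus_{k\geq0}\mathcal A_k$ be a graded ring, let $t\in\mathcal A$ be homogeneous of positive degree, and let $(m_j)$ be a family of homogeneous elements. If the $m_j$ span $\mathcal A/t\mathcal A$ over $\Z$, then the $t^am_j$ with $a\geq0$ span $\mathcal A$. If the $m_j$ form a basis of $\mathcal A/t\mathcal A$ and left multiplication by $t$ is injective, then the $t^am_j$ form a basis of $\mathcal A$.
\end{lemma}
\begin{proof}
The first claim follows by induction on the degree. For the second, given a non-trivial linear relation, cancel the lowest power of $t$ that occurs and reduce modulo $t\mathcal A$ to obtain a contradiction.
\end{proof}

Let $\Gamma=\GL(2,\OF)$ and $\Delta'=\Mat(2,\OF)\cap\GL(2,F)$. Let $\HH'$ be the Hecke ring of $(\Gamma,\Delta')$, defined as in \eqref{conveq} and graded by the valuation of the determinant. Let $T_1$ and $T_2$ be the characteristic functions of $\Gamma\diag(1,\varpi)\Gamma$ and $\varpi\Gamma$.

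\begin{lemma}
\label{gl2lemma}
The ring $\HH'$ is the polynomial ring $\Z[T_1,T_2]$. The ideal $T_2\HH'$ consists of the functions that vanish at $\diag(1,\varpi^n)$ for all $n\geq0$.
\end{lemma}
\begin{proof}
Multiplication by the central element $T_2$ is translation by $\varpi$. It is injective, and its image consists of the functions supported in $\varpi\Delta'$. By the theory of elementary divisors, the remaining double cosets are those of the matrices $\diag(1,\varpi^n)$, one in each degree. The value of $T_1^n$ at $\diag(1,\varpi^n)$ is the number of composition series of $\OF/\p^n$, which is $1$. So the $T_1^n$ form a basis of $\HH'/T_2\HH'$, and Lemma~\ref{liftlemma} applies.
\end{proof}

Define an embedding $\iota:\GL(2,F)\to G$ by
$$
\iota(A)=
\begin{bsmallmatrix}
1&&&\\
&a&&b\\
&&\det A&\\
&c&&d
\end{bsmallmatrix}
\qquad\text{for $A=\begin{bsmallmatrix}a&b\\c&d\end{bsmallmatrix}$.}
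$$
This map preserves degrees, $\iota^{-1}(\Delta)=\Delta'$, and $\iota^{-1}(K)=\Gamma$. We have $X=T(\iota(\diag(1,\varpi)))$, $Y_1=T(\iota(\varpi))$, and
\begin{equation}
\label{rhoiotaeq}
\rho_1(\iota(A))\neq0,\qquad\rho_2(\iota(A))=A\bmod\p\qquad\text{for $A\in\Delta'$.}
\end{equation}

\begin{lemma}
\label{pivotlemma}
Let $g,h\in\Delta$.
\begin{enumerate}
\item[(i)] If $\rho_1(g)\neq0$, then $g\in K\iota(\Delta')K$.
\item[(ii)] If $gh\in\iota(\Delta')$, then $g\in\iota(\Delta')K$.
\end{enumerate}
\end{lemma}
\begin{proof}
We clear the first row and column using the symplectic matrices
$$
u(a,b,c)=
\begin{bsmallmatrix}
1&a&b&c\\
&1&c&\\
&&1&\\
&&-a&1
\end{bsmallmatrix}.
$$

(a) \emph{If the first row of $\rho_1(g)$ is non-zero, then some element of $gK$ has first row $(1,0,0,0)$.} Multiplying $g$ on the right by $s_0$ if necessary, and then by a scalar in $\OF^\times$, we may assume that $g_{11}=1$. Then $u=u(g_{12},g_{13},g_{14})$ lies in $K$ and has the same first row as $g$, so $gu^{-1}$ is as required.

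(b) \emph{If $g$ has first row $(1,0,0,0)$, then $g\in K\iota(\Delta')$.} The transpose $\ell$ of $u(g_{21},g_{31},g_{41})$ lies in $K$ and has the same first row and first column as $g$. So $\ell^{-1}g$ fixes $e_1$ and preserves $\{m:m_1=0\}=e_3^\perp$. Being a similitude, it preserves $Fe_3$ and $(Fe_1+Fe_3)^\perp=Fe_2+Fe_4$. Hence it lies in the image of $\iota$, and so in $\iota(\Delta')$.

To prove (i), replace $g$ by $s_0g$ if the first row of $\rho_1(g)$ is zero, and apply (a) and then (b). To prove (ii), let $gh=\iota(A)$. The first row of $\rho_1(g)\rho_1(h)$ is non-zero, and hence so is that of $\rho_1(g)$. By (a), after replacing $(g,h)$ by $(gk,k^{-1}h)$ for some $k\in K$, the first row of $g$ is $(1,0,0,0)$. Then $h$ has the same first row as $gh$, namely $(1,0,0,0)$. By (b), $h=k'\iota(B)$ with $k'\in K$. Thus $gk'=\iota(AB^{-1})$, and $AB^{-1}\in\Delta'$ because $gk'\in\Delta$.
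\end{proof}

\begin{proposition}
\label{basisprop}
The elements $V^aX^bY_1^{c}Y_2^{d}$ with $a,b,c,d\in\Z_{\geq0}$ and $cd=0$ form a $\Z$-basis of $\HH$.
\end{proposition}
\begin{proof}
Define $\Phi:\HH\to\HH'$ by $\Phi(f)=f\circ\iota$. Let $f,f'\in\HH$ and $A\in\Delta'$. By Lemma~\ref{pivotlemma}(ii), only cosets of the form $\iota(B)K$ contribute to the sum \eqref{conveq} for $(ff')(\iota(A))$. Therefore
$$
\Phi(ff')(A)=\sum_{B\Gamma}f(\iota(B))f'(\iota(B^{-1}A))=(\Phi(f)\Phi(f'))(A),
$$
and $\Phi$ is a ring homomorphism. Since $\Delta'$ has only one double coset of degree one, $\Phi(X)=T_1$. Since $\rho_2$ vanishes on the support of $Y_1$ and $\rho_1$ vanishes on the support of $Y_2$, \eqref{rhoiotaeq} gives $\Phi(Y_1)=T_2$ and $\Phi(Y_2)=0$. So the homomorphism $\Psi=(\Phi,\Phi\circ\alpha):\HH\to\HH'\times\HH'$ satisfies
\begin{equation}
\label{psieq}
\Psi(X)=(T_1,T_1),\qquad\Psi(Y_1)=(T_2,0),\qquad\Psi(Y_2)=(0,T_2).
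\end{equation}

By Lemma~\ref{pivotlemma}(i) and \eqref{rhoiotaeq}, $\Phi(f)=0$ if and only if $\rho_1$ vanishes on the support of $f$. Conjugating by $w$, the same holds for $\Phi\circ\alpha$ and $\rho_2$. Hence $\ker\Psi=V\HH$ by \eqref{radicaleq}. Also, $\Phi(f)$ and $\Phi(\alpha(f))$ agree at each $\diag(1,\varpi^n)$, because $\iota(\diag(1,\varpi^n))$ commutes with $w$. By Lemma~\ref{gl2lemma}, the image of $\Psi$ is thus contained in
$$
\{(f_1,f_2)\in\Z[T_1,T_2]\times\Z[T_1,T_2]:f_1\equiv f_2\bmod T_2\}.
$$
This ring has the $\Z$-basis $(T_1^b,T_1^b)$, $(T_1^bT_2^c,0)$, $(0,T_1^bT_2^c)$ with $b\geq0$ and $c\geq1$. By \eqref{psieq} these are the images of $X^b$, $X^bY_1^c$, $X^bY_2^c$, which therefore form a basis of $\HH/V\HH$. Now apply Lemma~\ref{liftlemma}.
\end{proof}

We turn to the relations. Let $\LL_n$ be the set of lattices $gL_0$ with $g\in G$ of degree $n$. The lattices in $\LL_n$ have $q^{-2n}$ times the volume of $L_0$, and on each of them the form takes values in $\p^n$. The ring $\HH(G)$ acts on the right on the free abelian group generated by symbols $[L]$, for $L\in\cup_n\LL_n$, by
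$$
[gL_0]f=\sum_{hK\in G/K}f(h)[ghL_0].
$$
Since $K$ is the stabilizer of $L_0$, if $[L]f=0$ for a single $L$, then $f=0$. Define elements of $\HH(G)$ by
\begin{equation}
\label{PZeq}
U=V+X+V^{-1}Y_1,\qquad P=U+qV,\qquad Z=(V+X)-q^2V.
\end{equation}

\begin{lemma}
\label{actionlemma}
Let $L\in\LL_n$. Then, with $N$ running over $\LL_{n+1}$,
$$
[L]V=[\varpi^{n+1}L^\#],\qquad[L](V+X)=\sum_{\varpi L\subset N\subset L}[N],\qquad[L]U=\sum_{N\subset L}[N].
$$
\end{lemma}
\begin{proof}
The first formula is \eqref{dualeq}. For the others we may assume that $L=L_0$. Write $N=gL_0$ with $\deg g=1$.

By \eqref{dualeq}, $gL_1\subset L_1$ is equivalent to $\varpi L_0\subset N$. So $\varpi L_0\subset N\subset L_0$ if and only if $g\in\Delta$. In this case, by \eqref{radicaleq} and Lemma~\ref{pivotlemma}(i), either $g\in wK$, or else one of $g$ and $w^{-1}gw$ lies in the support of $X$. As $\alpha(X)=X$, the characteristic function of the set of these $g$ is $V+X$.

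Next, let $h=wg$. Then $N\subset L_0$ if and only if $hL_0\subset L_1$, that is, $h\in\Delta$ and $\rho_2(h)=0$. Among such $h$ of degree two, those with $\rho_1(h)=0$ have characteristic function $V(V+X)$, by \eqref{radicaleq} and the previous paragraph. The others form the double coset $K\iota(\varpi)K$, by Lemma~\ref{pivotlemma}(i) and \eqref{rhoiotaeq}. So the characteristic function of the set of these $h$ is $V(V+X)+Y_1=VU$, and that of the corresponding $g$ is $U$.
\end{proof}

\begin{proposition}
\label{quadraticprop}
We have $P^2=(q+1)PZ$ and $PZ=ZP$.
\end{proposition}
\begin{proof}
Let $M$ be a self-dual lattice. A sublattice $L$ of index $q$ in $M$ has the form $\{m\in M:\langle e,m\rangle\in\p\}$ with $e$ primitive in $M$. Extending $e$ to a symplectic basis of $M$ gives $g\in\SSp(4,F)$ with $g\OF^4=M$ and $ge_1=e$, so that $L=gL_0\in\LL_0$. Let $\sigma(M)$ be the sum of the $[L]$ for all these $L$. We claim that
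\begin{equation}
\label{sigmaeq}
\sigma(M)P=(q+1)\sigma(M)Z.
\end{equation}
By Lemma~\ref{actionlemma}, every $N\in\LL_1$ that occurs in $\sigma(M)U$, $\sigma(M)(V+X)$, or $\sigma(M)V$ is a sublattice of index $q^3$ in $M$. The image of $N$ in the symplectic space $M/\varpi M$ is totally isotropic, and hence of dimension at most two, so $M/N$ is not cyclic. The coefficient of $[N]$ in $\sigma(M)U$ is the number of maximal submodules $L/N$ of $M/N$. Its coefficient in $\sigma(M)(V+X)$ is the number of these that are killed by $\varpi$. Finally, $\sigma(M)V=\sum_L[\varpi L^\#]$ is the sum over all lattices that contain $\varpi M$ with index $q$. The coefficients of $[N]$ are thus as follows, where the last two columns come from the first three by \eqref{PZeq}:
$$
\begin{array}{cccccc}
\toprule
M/N&\sigma(M)U&\sigma(M)(V+X)&\sigma(M)V&\sigma(M)P&\sigma(M)Z\\
\midrule
(\OF/\p)^3&q^2+q+1&q^2+q+1&1&(q+1)^2&q+1\\
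\OF/\p^2\oplus\OF/\p&q+1&1&0&q+1&1\\
\bottomrule
\end{array}
$$
This proves \eqref{sigmaeq}.

Now let $M$ run over the $q+1$ lattices strictly between $L_0$ and $L_0^\#=w^{-1}L_0\in\LL_{-1}$. Each $M$ is generated by $L_0$ and one vector of $L_0^\#$, so $M\subset M^\#$; since $M^\#$ is another of these lattices, $M$ is self-dual. Suppose that $L\in\LL_0$, $L\subset L_0^\#$, and $L\neq L_0$. The form is integral on $L+L_0$ but not on $L_0^\#$. So $L$ lies in exactly one $M$, namely $L+L_0$, and its index there is $q$. The lattice $L_0$ lies in every $M$. By Lemma~\ref{actionlemma},
$$
\sum_M\sigma(M)=[L_0^\#]U+q[L_0]=[L_0^\#]P.
$$
Summing \eqref{sigmaeq} over $M$ now gives $[L_0^\#]P^2=(q+1)[L_0^\#]PZ$, and hence $P^2=(q+1)PZ$.

The anti-automorphism $\alpha\circ\beta$ fixes $V$, $X$, and $V^{-1}Y_1$, and therefore fixes $P$ and $Z$. Applying it, we get $P^2=(q+1)ZP$, so that $PZ=ZP$.
\end{proof}

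Let $R=\Z\langle v,x,y_1,y_2\rangle$ be the free associative ring, graded by giving $v,x$ degree one and $y_1,y_2$ degree two. Let $I$ be the two-sided ideal generated by the seven homogeneous elements from \cite{JLPR}:
\begin{align*}
r_1&=vx-xv,\qquad r_2=vy_1-y_2v,\qquad r_3=vy_2-y_1v,\\
r_4&=xy_1-y_1x+(1-q^2)v(y_1-y_2),\\
r_5&=xy_2-y_2x-(1-q^2)v(y_1-y_2),\\
r_6&=y_1y_2-y_2y_1-(q-1)^2(q+1)v^2(y_1-y_2)+(q-1)vx(y_1-y_2),\\
r_7&=y_1y_2+q^2(q+1)^2v^4+q(q^2-1)v^3x-qv^2x^2-(q-1)vxy_2+q(q+1)v^2y_1+(1+q^3)v^2y_2.
\end{align*}

\begin{theorem}
\label{maintheorem}
The homomorphism $i:R\to\HH$ that sends $v,x,y_1,y_2$ to $V,X,Y_1,Y_2$ induces an isomorphism of graded rings $R/I\cong\HH$. For every $k\geq0$, the elements
$$
V^aX^bY_1^cY_2^d,\qquad a,b,c,d\in\Z_{\geq0},\quad a+b+2(c+d)=k,\quad cd=0,
$$
form a $\Z$-basis of $\HH_k$.
\end{theorem}
\begin{proof}
The second assertion is Proposition~\ref{basisprop}. We check that $i(I)=0$. By \eqref{alphaeq}, $i(r_1)=i(r_2)=i(r_3)=0$, and by \eqref{PZeq},
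\begin{equation}
\label{VPeq}
VP=Y_1+VX+(q+1)V^2,\qquad PV=Y_2+VX+(q+1)V^2.
\end{equation}
The element $Z=X+(1-q^2)V$ commutes with $V$ and $X$, and also with $P$ by Proposition~\ref{quadraticprop}. By \eqref{VPeq} it commutes with $Y_1$ and $Y_2$, so that
$$
i(r_4)=ZY_1-Y_1Z=0,\qquad i(r_5)=ZY_2-Y_2Z=0.
$$
Proposition~\ref{quadraticprop} also gives
\begin{align*}
0&=V(P-(q+1)Z)\cdot PV=\left(Y_1-qVX+q^2(q+1)V^2\right)\left(Y_2+VX+(q+1)V^2\right)\\
&=Y_1Y_2+q^2(q+1)^2V^4+q(q^2-1)V^3X-qV^2X^2\\
&\quad+VY_2X-qVXY_2+(q+1)V^2Y_1+q^2(q+1)V^2Y_2.
\end{align*}
Since $i(r_5)=0$ we may substitute $Y_2X=XY_2+(q^2-1)V(Y_1-Y_2)$, and the last expression becomes $i(r_7)$. Finally, $q(q+1)-(1+q^3)=-(q-1)^2(q+1)$, so $i(r_6)=i(r_7)-\alpha(i(r_7))=0$.

Let $\mathcal A=R/I$. By $r_1,r_2,r_3$, the right ideal $v\mathcal A$ is two-sided. In $\mathcal A/v\mathcal A$ the relations $r_4,\dots,r_7$ say that $x,y_1,y_2$ commute and that $y_1y_2=0$. By Lemma~\ref{liftlemma}, the monomials $v^ax^by_1^cy_2^d$ with $cd=0$ span $\mathcal A$. By Proposition~\ref{basisprop} the induced map $\mathcal A\to\HH$ takes this spanning family to a basis, so it is an isomorphism.
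\end{proof}

\section{The center}

In this section, as an application of the quadratic identity, we recover Theorem~5.5 of \cite{JLPR}. Let
\begin{equation}
\label{Weq}
W=VP+PV-(q+1)ZV=Y_1+Y_2-(q-1)VX+(q+1)(q^2+1)V^2.
\end{equation}
The generators used in \cite{JLPR} are $Z$, $(q+1)(q^2+1)V^2-W$, and $V^2$. For related results on $\HH$ as a module over its commutative subrings, see \cite{JLPR2}.

\begin{corollary}
The elements $Z$, $W$, and $V^2$ are algebraically independent over $\Z$ and generate the center of $\HH$.
\end{corollary}
\begin{proof}
We have seen that $Z$ and $V^2$ commute with the generators of $\HH$. It follows that $W$ commutes with $V$, and Proposition~\ref{quadraticprop} gives $PW=PVP=WP$. Since $V$, $Z$, $VP$, and $PV$ generate $\HH$, the ring $C=\Z[Z,W,V^2]$ is central.

In $\HH/V\HH\cong\Z[x,y_1,y_2]/(y_1y_2)$ the images of $Z$ and $W$ are $x$ and $y=y_1+y_2$, and the defining relation is $y_1^2=yy_1$. By Lemma~\ref{liftlemma}, the $V^aZ^bW^cY_1^\delta$ with $a,b,c\geq0$ and $\delta\in\{0,1\}$ form a basis of $\HH$. So $C$ is a polynomial ring in its three generators, and $\HH$ is free over $C$ with basis $1,V,Y_1,VY_1$.

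Let $f=c_0+c_1V+(c_2+c_3V)Y_1$ be central, where $c_j\in C$. By \eqref{Weq}, $Y_1-Y_2$ differs from $2Y_1$ by an element of the subring $C+CV$. Hence $0=f-\alpha(f)=(c_2+c_3V)(Y_1-Y_2)$ forces $c_2=c_3=0$, and then $0=fY_1-Y_1f=c_1V(Y_1-Y_2)$ forces $c_1=0$.
\end{proof}

\end{document}
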